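\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[font=small]{caption}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\area}{\operatorname{area}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{^\circ}

\title{A short proof of the lower bound\\ for universal convex covers of unit arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\alpha$ be the least area of a convex planar set into which every
arc of length one can be moved. Keller recently proved
$0.239\le\alpha\le0.24633\ldots$ with two computer certificates, of
which the one for the lower bound has $526\,164$ leaves.
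We prove the stronger lower bound $\alpha\ge0.2395$ by hand, in three
cases. The main step is to choose the angle of a U-shaped arc according
to the widths of the given cover.
This replaces only the lower half of Keller's theorem. We do not reprove
or simplify the upper half.
\end{abstract}

\section{Introduction}\label{sec:intro}

How small can a region of the plane be if every arc of length one fits
inside it? This is Leo Moser's worm problem \cite{moser}. It is unsolved
even for convex regions, the case considered here. We write $\alpha$ for
the infimum of the areas of such convex regions. The best bounds we know
of in earlier work are those of Keller \cite[Theorem~1.1]{keller},
\begin{equation}\label{eq:keller}
  0.239\le\alpha\le0.2463322372\ldots.
\end{equation}

\paragraph{Lower bound.}
Lower bounds come from fitting a few fixed arcs into one convex set.
Wetzel \cite{wetzel} obtained $0.2194$ from a segment and the broadworm
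of Zalgaller and Schaer \cite{zalgaller,schaer}.
Khandhawit and Sriswasdi \cite{ks} reached $0.227498$ with a segment, a
triangle and a square. With a rectangle in place of the square, and the
broadworm added, Khandhawit, Pagonakis and Sriswasdi \cite{kps} reached
$0.232239$. Mazur \cite{mazur} reported $0.23743658$ by means of mixed
areas. (We know that preprint only through
\cite{keller,khandhawit}.) Keller's bound uses four polygonal arcs and a
subdivision of their nine-dimensional space of placements, checked in
Lean. Since then, Khandhawit \cite{khandhawit} has used widths and mixed
areas to solve several three-arc problems exactly, with minima below
$0.239$.

\paragraph{Upper bound.}
Panraksa and Wichiramala \cite{pw} showed that a $30\dg$ sector of radius
one is a cover, so $\alpha\le\pi/12=0.2617\ldots$. The smaller triangle
of Deng \cite{deng} and the quadrilateral behind \eqref{eq:keller} both
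rest on certificates built from support inequalities.

\medskip
We give an elementary proof of the first inequality in
\eqref{eq:keller}, with a better constant (Table~\ref{tab:bounds}).
\emph{This falls short of a new proof of all of \eqref{eq:keller}.}
We have found no simpler proof of the second inequality, which still
depends on Keller's certificate with $12\,663$ leaves.

\begin{table}[htbp]
  \centering\small
  \begin{tabular}{lll}
    \toprule
    Source & Lower bound & Method\\
    \midrule
    Khandhawit, Pagonakis, Sriswasdi \cite{kps}
      & $0.232239$ & width estimates\\
    Mazur \cite{mazur} & $0.23743658$ & mixed areas\\
    Keller \cite{keller} & $0.239$ & $526\,164$ boxes, by computer\\
    Theorem~\ref{thm:main} & $0.2395$ & three cases, by hand\\
    \bottomrule
  \end{tabular}
  \caption{Lower bounds for $\alpha$.}
  \label{tab:bounds}
\end{table}

\begin{theorem}\label{thm:main}
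Every convex universal cover of unit arcs has area at least $0.2395$.
In particular, $\alpha>0.239$.
\end{theorem}

Several ingredients are borrowed. Bounding the area by two widths, and
bounding widths by a segment, a triangle and the broadworm, is the method
of \cite{ks,kps}. See \cite[Section~1]{khandhawit} for its mixed-area
form. The U-shaped arc with splayed legs is taken from \cite{keller},
where the splay is fixed at $7.5\dg$.

We add two observations. First, the hull of the splayed arc contains two
rhombi, and choosing the steeper one reduces its placement to a single
angle. Second, the splay may depend on the cover. A small splay makes the
arc costly to lay flat, and a large splay makes it costly to tilt.
We use the largest splay for which our area estimate excludes the flat
positions. This choice also provides a narrow strip containing the cover,
which serves to exclude the tilted positions.

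Section~\ref{sec:prelim} sets up widths and the one area inequality we
need. Section~\ref{sec:lb} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:conclusion} discusses what remains.
Appendix~\ref{app:broadworm} constructs the broadworm, so that the proof
depends on none of the cited results.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Covers]
A \emph{unit arc} is a continuous planar curve of length one.
A \emph{convex universal cover} is a convex set that contains an image of
each unit arc under some isometry of the plane.
\end{definition}

The \emph{direction} of a line is its angle with the positive $x$-axis,
taken modulo $180\dg$.

\begin{definition}[Widths]
For a compact convex set $K$, let $w(\theta)$ be the distance between its
two supporting lines of direction $\theta$, and put
\[
  W(\theta)=\min\{w(\theta),w(-\theta)\}.
\]
\end{definition}

Both functions are continuous, and reflecting $K$ in the $x$-axis does
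not change $W$. If $K$ contains a segment of length $d$ and direction
$\delta$, then
\begin{equation}\label{eq:segment}
  w(\theta)\ge d\,|\sin(\delta-\theta)|.
\end{equation}

The next lemma is a case of the classical monotonicity of mixed area.
For its use with rectangles in the worm problem, see \cite{kps} and
\cite[Lemma~1.6]{khandhawit}.

\begin{lemma}[parallelogram bound]\label{lem:parallelogram}
If a compact convex set $K$ contains a parallelogram whose sides have
lengths $a,b\ge0$ and directions $\theta,\theta'$, then
\[
  a\,w(\theta)+b\,w(\theta')\le2\area(K).
\]
\end{lemma}

\begin{proof}
Write the parallelogram as a Minkowski sum $I+J$ of two segments, and let
$t>0$. Adding $tI$ to $K$ lengthens every chord of direction $\theta$ by
$ta$. This increases the area by $ta\,w(\theta)$ and decreases no width.
Adding $tJ$ then increases the area by at least $tb\,w(\theta')$.
Since $K+tI+tJ\subseteq K+tK=(1+t)K$, we get
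\[
  \area(K)+t\bigl(a\,w(\theta)+b\,w(\theta')\bigr)\le(1+t)^2\area(K).
\]
Subtract $\area(K)$, divide by $t$ and let $t\to0$.
\end{proof}

\section{The lower bound}\label{sec:lb}

Let $K$ be a convex universal cover of finite area. It has interior
points, so it is bounded. Taking the closure does not change its area, so
we assume that $K$ is compact. We list the arcs to be used
(Section~\ref{sec:family}), turn them into inequalities for $W$
(Section~\ref{sec:widths}), and then choose the splay
(Section~\ref{sec:splay}).

\subsection{The worm family}\label{sec:family}

We use three fixed unit arcs and one that depends on a parameter.
\begin{itemize}
  \item $L$ is a segment.
  \item $B$ is the broadworm. Its width exceeds $0.4389$ in every
  direction (Appendix~\ref{app:broadworm}).
  \item $T$ runs along two sides of an equilateral triangle of side $1/2$.
  \item $U_\eps$, for $0\le\eps<90\dg$, has three edges of length $1/3$
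  and turns through $90\dg-\eps$ at both corners, in the same sense
  (Figure~\ref{fig:rhombi}). We call $\eps$ its \emph{splay}.
\end{itemize}

Choose coordinates so that $K$ contains a copy of $L$ on the $x$-axis.
Then
\begin{equation}\label{eq:basic}
  W(\theta)\ge|\sin\theta|,\qquad
  W(0)\le2\area(K),\qquad
  W(\theta)>0.4389.
\end{equation}
The first inequality is \eqref{eq:segment}, the second is
Lemma~\ref{lem:parallelogram} with $a=1$ and $b=0$, and the third comes
from $B$. Reflection in the $x$-axis preserves $L$, $W$ and the area, so
we may apply it freely in each of the next two proofs.

\subsection{Width bounds}\label{sec:widths}

\begin{lemma}[triangle bound]\label{lem:triangle}
There is $\tau\in[0,30\dg]$ such that
\[
  W(\theta)\ge\tfrac12\sin\bigl(60\dg+|\theta-\tau|\bigr)
  \qquad\text{for all }\theta\in[0,30\dg].
\]
\end{lemma}

\begin{proof}
The hull of a copy of $T$ in $K$ has sides of directions $\tau$ and
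$\tau\pm60\dg$, where $|\tau|\le30\dg$. Reflect so that $\tau\ge0$.
Applying \eqref{eq:segment} to the last two sides gives
\[
  w(\theta)\ge\tfrac12\sin\bigl(60\dg+|\theta-\tau|\bigr),\qquad
  w(-\theta)\ge\tfrac12\sin(60\dg+\theta+\tau).
\]
The second bound is at least the first, because
$|\theta-\tau|\le\theta+\tau\le60\dg-|\theta-\tau|$.
\end{proof}

\begin{lemma}[rhombus bounds]\label{lem:rhombus}
For every $\eps\in[0,90\dg)$ there is $\theta\ge0$ such that
\begin{equation}\label{eq:cost}
  W(\theta)+\cos(\theta-\eps)\le6\area(K)
\end{equation}
and
\begin{equation}\label{eq:tilt}
  3W(\xi)\ge\sin x+\cos(x-\eps)
  \qquad\text{whenever }\xi,x\ge0\text{ and }\xi+x\le\theta.
\end{equation}
\end{lemma}

\begin{proof}
Put $2\gamma=90\dg-\eps$. Let $z_0,\dots,z_3$ be the successive vertices
of a copy of $U_\eps$ in $K$, and let $e_i=z_i-z_{i-1}$.
Since $e_1+e_3=(2\sin\eps)e_2$, we have $z_3-z_0=(1+2\sin\eps)e_2$.
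Hence $z_0+e_2$ and $z_3-e_2$ lie on the segment $[z_0,z_3]$, and $K$
contains the two rhombi with vertices
\[
  z_0,\ z_1,\ z_2,\ z_0+e_2
  \qquad\text{and}\qquad
  z_1,\ z_2,\ z_3,\ z_3-e_2.
\]
Their diagonals $[z_0,z_2]$ and $[z_1,z_3]$ have length
$\frac23\cos\gamma$ and meet at the angle $2\gamma\le90\dg$.
So one of these diagonals makes an angle $\delta\in[\gamma,90\dg]$ with
the $x$-axis. Reflect so that its direction is $\delta$, and put
$\theta=\delta-\gamma\ge0$.

The sides of the corresponding rhombus have length $1/3$ and directions
$\theta$ and $\theta+2\gamma$. Lemma~\ref{lem:parallelogram} gives
$w(\theta)+w(\theta+2\gamma)\le6\area(K)$. By \eqref{eq:basic},
$w(\theta+2\gamma)\ge\sin(\theta+2\gamma)=\cos(\theta-\eps)$.
This proves \eqref{eq:cost}.

Now let $\xi,x\ge0$ and $\xi+x\le\theta$. Then
$x+\gamma\le\delta-\xi\le\delta\le90\dg$, so
\[
  \sin(\delta+\xi)\ge\sin(\delta-\xi)\ge\sin(x+\gamma).
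\]
Applying \eqref{eq:segment} to the chosen diagonal, we obtain
\[
  3W(\xi)\ge2\cos\gamma\,\sin(x+\gamma)
  =\sin x+\sin(x+2\gamma)=\sin x+\cos(x-\eps).\qedhere
\]
\end{proof}

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[scale=2.1,line join=round,font=\small]
    \begin{scope}
      \fill[blue!12] (-.759,0)--(-.5,.966)--(.5,.966)--(.241,0)--cycle;
      \draw[black!55,dashed] (-.759,0)--(.759,0);
      \draw[blue!70!black] (-.759,0)--(.5,.966);
      \draw[very thick] (-.759,0) node[below left]{$z_0$}
        --(-.5,.966) node[above left]{$z_1$}
        --(.5,.966) node[above right]{$z_2$}
        --(.759,0) node[below right]{$z_3$};
      \fill (.241,0) circle (.015) node[below]{$z_0+e_2$};
    \end{scope}
    \begin{scope}[shift={(2.6,0)}]
      \fill[orange!20] (-.5,.966)--(.5,.966)--(.759,0)--(-.241,0)--cycle;
      \draw[black!55,dashed] (-.759,0)--(.759,0);
      \draw[orange!70!black] (-.5,.966)--(.759,0);
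      \draw[very thick] (-.759,0) node[below left]{$z_0$}
        --(-.5,.966) node[above left]{$z_1$}
        --(.5,.966) node[above right]{$z_2$}
        --(.759,0) node[below right]{$z_3$};
      \fill (-.241,0) circle (.015) node[below]{$z_3-e_2$};
    \end{scope}
  \end{tikzpicture}
  \caption{The arc $U_\eps$ for $\eps=15\dg$, with the two rhombi and the
  two diagonals used in Lemma~\ref{lem:rhombus}.}
  \label{fig:rhombi}
\end{figure}

\subsection{Choosing the splay}\label{sec:splay}

Set $m=6\cdot0.2395=1.437$. We use the following six trigonometric values.
\begin{equation}\label{eq:values}
\begin{gathered}
  \cos3.5\dg>0.9981,\qquad 0.951<\cos18\dg<0.952,\qquad
  \sin21.5\dg>0.366,\\
  \sin36\dg>0.587,\qquad \sin63.5\dg>0.894,\qquad \sin78\dg>0.978.
\end{gathered}
\end{equation}

\begin{lemma}[two estimates]\label{lem:estimates}
For $3.5\dg\le x\le18\dg$,
\begin{align}
  \cos x+\tfrac12\sin(60\dg+x)&>m,\label{eq:est1}\\
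  3\cos x+\sin(x+18\dg)+\cos18\dg&>3m.\label{eq:est2}
\end{align}
\end{lemma}

\begin{proof}
Both left sides are concave on this interval, so it suffices to check the
endpoints. By \eqref{eq:values}, the first exceeds $1.445$ at $3.5\dg$
and $1.440$ at $18\dg$. The second exceeds $4.3113$ at $3.5\dg$ and
$4.391$ at $18\dg$, while $3m=4.311$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $6\area(K)<m$. Call a pair $(\xi,g)$ of nonnegative angles
\emph{narrow} if
\[
  W(\xi)+\cos g\le m.
\]
Every narrow pair has $g>3.5\dg$, since otherwise
$W(\xi)+\cos g>0.4389+0.9981=m$. The pair $(0,18\dg)$ is narrow, since
\eqref{eq:basic} gives $W(0)<m/3=0.479$, and $0.479+0.952<m$.
By continuity and compactness, we can fix a narrow pair $(\xi,g)$ for
which
\[
  \eps=\xi+g
\]
is as small as possible. Then $\eps\le18\dg$, so $\xi\in[0,18\dg]$ and
$g\in(3.5\dg,18\dg]$.

Let $\theta$ be the angle that Lemma~\ref{lem:rhombus} provides for the
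splay $\eps$, and put $y=|\theta-\eps|$. By \eqref{eq:cost},
\begin{equation}\label{eq:strict}
  W(\theta)+\cos y<m.
\end{equation}
Thus $(\theta,y)$ is also narrow, and $y>3.5\dg$.

\smallskip
\emph{Case 1: $\theta\le\eps$.}
Here $\theta+y=\eps$. Since \eqref{eq:strict} is strict and $y>0$, the
pair $(\theta,y)$ stays narrow when $y$ is decreased slightly.
This contradicts the minimality of $\eps$.

\smallskip
\emph{Case 2: $\eps<\theta\le\eps+18\dg$.}
Here $y\le18\dg$ and $\theta\le36\dg$. By \eqref{eq:basic} and
\eqref{eq:strict},
\[
  \sin\theta\le W(\theta)<m-\cos18\dg<\tfrac12 .
\]
So $\xi=\eps-g$ and $\theta=\eps+y$ both lie in $[0,30\dg]$.
Take $\tau$ from Lemma~\ref{lem:triangle}. If $\tau\ge\eps$, then
$g\le|\xi-\tau|\le30\dg$, and \eqref{eq:est1} gives
\[
  W(\xi)+\cos g\ge\tfrac12\sin(60\dg+g)+\cos g>m.
\]
If $\tau<\eps$, then $y\le|\theta-\tau|\le30\dg$, and in the same way
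$W(\theta)+\cos y>m$. Neither is possible, as both pairs are narrow.

\smallskip
\emph{Case 3: $\theta>\eps+18\dg$.}
Put $x=g+18\dg$. Then $\xi+x=\eps+18\dg<\theta$, so \eqref{eq:tilt}
applies. Moreover $x-\eps=18\dg-\xi$ lies in $[0,18\dg]$.
Hence, by \eqref{eq:est2},
\[
  3W(\xi)+3\cos g\ge\sin(g+18\dg)+\cos18\dg+3\cos g>3m,
\]
which is impossible because $(\xi,g)$ is narrow.

\smallskip
Every case leads to a contradiction, so $\area(K)\ge m/6=0.2395$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} gives the lower half of \eqref{eq:keller} without
subdivision, interval arithmetic or a certificate. Translations never
enter the argument, since it sees the cover only through its area and its
widths. The bound also exceeds the area, approximately $0.23943903$, of
the joint placement of four arcs reported in \cite[Section~3.1]{keller}.
According to that computation, no finer analysis of those four arcs could
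reach $0.2395$.

\paragraph{Further directions.}
Width inequalities are necessary conditions for covering, so our method
says nothing about the upper half of \eqref{eq:keller}. We leave open the
problem of proving it by hand. For the lower bound, all the arcs used
here are convex. Zigzag arcs, such as the crinkled arc of \cite{keller},
might give more if their shape is also chosen to suit the cover.

\appendix
\section{The broadworm}\label{app:broadworm}

We construct a unit arc whose width exceeds $0.4389$ in every direction.
The construction is that of Zalgaller and Schaer \cite{zalgaller,schaer}
(see also \cite{ap}), with the optimal parameter replaced by a nearby
rational number. Angles are in radians here.

\begin{proof}
Let $c=25/48$, $E_\pm=(\pm c,0)$ and $P=(0,1)$. Join $E_-$ to $P$ by the
shortest path that avoids the open unit disk centered at $E_+$.
It consists of a tangent segment of length $\sqrt{4c^2-1}=7/24$, a
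circular arc of some length $\psi$, and a tangent segment of length $c$.
Continue from $P$ to $E_+$ along the mirror image of this path in the
$y$-axis, and call the whole curve $\Gamma$.

The angle $E_-E_+P$ equals $\pi/2-\arctan c$, and the two tangent
segments subtend the angles $\arctan(7/24)$ and $\arctan c$ at $E_+$.
Since $(48+25i)^2(24+7i)=23496+69353i$,
\[
  \psi=\frac\pi2-2\arctan\frac{25}{48}-\arctan\frac7{24}
      =\arctan\frac{23496}{69353}<\arctan0.3388<0.3267.
\]
The last step follows from $\tan t>t+t^3/3+2t^5/15$ at $t=0.3267$.
Thus $\Gamma$ has length $13/8+2\psi<2.2784<1/0.4389$.

It remains to show that the projection of $\Gamma$ onto any unit vector
$u$ has length at least one. By symmetry, we may take $u$ in the closed
second quadrant. If $u$ lies between $(-1,0)$ and $P-E_+$, the ray from
$E_+$ along $u$ meets the first half of $\Gamma$, at distance at least
one from $E_+$. Otherwise $u$ lies between $P-E_+$ and $(0,1)$, and then
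\[
  u\cdot(P-E_+)\ge(0,1)\cdot(P-E_+)=1.
\]
As $E_+$ and $P$ lie on $\Gamma$, the claim holds in both cases.
Scaling $\Gamma$ to length one gives the arc $B$.
\end{proof}

\end{document}
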